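\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\RE}{\mathbb{R}}
\newcommand{\CX}{\mathbb{C}}
\newcommand{\ZE}{\mathbb{Z}}
\newcommand{\oW}{\overline{W}}
\newcommand{\oD}{\overline{D}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\rm\bfseries{Remark}}[section]

\begin{document}

\title[Holonomy rigidity]{Global holonomy rigidity of asymptotically
cylindrical Calabi--Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
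Let $W$ be a simply-connected asymptotically cylindrical manifold with
holonomy $SU(n)$, $n\ge 3$. We show that every asymptotically cylindrical
metric of non-negative scalar curvature on $W$ which is compatible with the
circle action at infinity is Ricci-flat K\"ahler, with holonomy $SU(n)$ and
a compactifiable complex structure. The metric need not be close to the
original one, and no rate of decay is assumed. We also show that, among
asymptotically cylindrical metrics of non-negative scalar curvature on any
$2n$-manifold, having holonomy contained in $SU(n)$ is both an open and a
closed condition. An example shows that the hypothesis at infinity cannot be
dropped for non-negative scalar curvature. Whether it can be dropped for
Ricci-flat metrics remains open.
\end{abstract}

\maketitle

A Ricci-flat metric close to a Calabi--Yau metric on a compact manifold is
again K\"ahler. This was proved by Koiso~\cite{koiso} when the complex
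deformations are unobstructed. On the K3 surface much more is true: by a
theorem of Hitchin~\cite{hitchin}, \emph{every} Ricci-flat metric is
K\"ahler. No such global statement is known for simply-connected compact
Calabi--Yau threefolds.

Kovalev~\cite{kovalev} carried the local result over to asymptotically
cylindrical Calabi--Yau manifolds, assuming that the compactifiable
infinitesimal deformations are integrable. Conlon, Mazzeo and
Rochon~\cite{CMR} then showed that this assumption always holds, and
Nordstr\"om~\cite{nord} proved local results for exceptional holonomy. All
these theorems concern metrics close to a given one. Here we obtain a global
result of Hitchin's type for asymptotically cylindrical manifolds with
holonomy $SU(n)$, in every dimension, and we weaken the Ricci-flat equation
to an inequality on the scalar curvature. In place of deformation theory we
use the Dirac operator, together with the structure theorems of Haskins, Hein
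and Nordstr\"om~\cite{HHN}.

The main results, Theorems~\ref{main} and~\ref{clopen}, are stated
in~\S\ref{one}. In \S\ref{two} we prove an eigenvalue inequality on compact
spin manifolds. It is applied in \S\ref{three} to construct parallel spinors
and to prove Theorem~\ref{clopen}. The proof of Theorem~\ref{main} is
completed in \S\S\ref{four}--\ref{five}. Examples, including one which shows
the need for a hypothesis at infinity, are given in~\S\ref{examples}.

\section{Asymptotically cylindrical manifolds}\label{one}

Let $M$ be a connected manifold of dimension at least $3$ which is the union
of a compact piece $M_{\mathrm{cpt}}$ and an end $[1,\infty)\times Y$, with
$Y$ closed and connected. A metric $g$ on $M$ is \emph{asymptotically
cylindrical} with \emph{limit} $g_Y$ if $g-(dt^2+g_Y)$ tends to zero, with
all derivatives, as $t\to\infty$. If the convergence is $O(e^{-\delta t})$
for some $\delta>0$, we call $g$ \emph{exponentially} asymptotically
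cylindrical. Scalar curvature is denoted by $R$. If $R_g\ge 0$, then
$R_{g_Y}\ge 0$.

We shall use the following description of the Calabi--Yau case.

\begin{thm}[{\cite[Theorems B and C]{HHN}}]\label{hhn}
Let $(W,g)$ be simply-connected, irreducible and exponentially
asymptotically cylindrical, of real dimension $2n\ge6$ and with holonomy
contained in $SU(n)$. Then the holonomy equals $SU(n)$, and the following
hold.

(a) The cross-section is $Y=(S^1\times D)/\langle\iota\rangle$. Here $D$ is
a compact Calabi--Yau manifold, and $\iota$ acts by rotation of $S^1$ through
$2\pi/m$ and by a K\"ahler isometry of $D$ of order $m$. The only
$\iota$-invariant holomorphic forms of positive degree on $D$ are the
multiples of the holomorphic volume form $\Omega_D$. In particular
$b^1(Y)=1$.

(b) $W$ is biholomorphic to $\oW\smallsetminus\oD$, where $\oW$ is a
projective orbifold and $\oD=D/\langle\iota\rangle$ is an anticanonical
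divisor. If $m=1$, then $\oW$ is smooth and $\oD$ has holomorphically trivial
normal bundle.
\end{thm}

In this situation we write $V=J\p_t$ for the parallel vector field on $Y$
tangent to~$S^1$. Its flow is the \emph{circle action at infinity}. Our first
result is as follows.

\begin{thm}\label{main}
Let $(W,g)$ be a simply-connected, exponentially asymptotically cylindrical
manifold with holonomy $SU(n)$, $n\ge3$. Let $g'$ be any asymptotically
cylindrical metric on $W$ with $R_{g'}\ge0$, and suppose that its limit
$g'_Y$ satisfies one of the following conditions:
\begin{enumerate}
\item[(i)] $V$ is parallel for $g'_Y$;
\item[(ii)] $g'_Y$ can be joined to $g_Y$ by a path of metrics of
non-negative scalar curvature;
\item[(iii)] $g'_Y$ has a non-zero harmonic spinor, for the spin structure
induced from~$W$.
\end{enumerate}
Then $g'$ is Ricci-flat K\"ahler with holonomy $SU(n)$. After a change of
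coordinates on the end it is exponentially asymptotically cylindrical, and
its complex structure is compactifiable as in Theorem~\ref{hhn}(b).
Conversely, (iii) holds whenever $g'$ has holonomy $SU(n)$.
\end{thm}

For the manifolds with cross-section $S^1\times D$ considered
in~\cite{kovalev}, this takes a simple form.

\begin{cor}\label{split}
Let $W=\oW\smallsetminus D$ be as in Theorem~\ref{main}, with $m=1$. Let $g'$
be a metric of non-negative scalar curvature on $W$ asymptotic to
$$
dt^2+\ell^2d\theta^2+g'_D,
$$
where $\ell>0$ and $g'_D$ is an arbitrary Riemannian metric on $D$. Then $g'$
is Ricci-flat K\"ahler with holonomy $SU(n)$. With its new complex structure,
$W$ is the complement in a projective manifold of a smooth anticanonical
divisor with trivial normal bundle.
\end{cor}

The second result needs no assumption on the topology or on irreducibility.
We topologize the asymptotically cylindrical metrics on $M$ by $C^1$
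convergence on compact sets together with $C^1$ convergence of the limits on
$Y$. No uniformity along the end is required.

\begin{thm}\label{clopen}
Let $\dim M=2n$. In the space of asymptotically cylindrical metrics of
non-negative scalar curvature on $M$, those with holonomy contained in
$SU(n)$ form an open and closed subset. If $g_j\to g$ in this space and $g$
has a parallel $SU(n)$-structure with complex structure $J$, then for large
$j$ the $g_j$ are Ricci-flat K\"ahler for complex structures $J_j$ converging
locally uniformly to~$J$.
\end{thm}

\begin{rem}
One would like to know that every asymptotically cylindrical Ricci-flat
metric $g'$ on $W$ is K\"ahler, with no condition on $g'_Y$. We do not prove
this, but the remaining case is narrow. The limit $g'_Y$ is Ricci-flat with
$b^1(Y)=1$, so by Bochner's theorem the identity component of its isometry
group is a circle generated by a parallel vector field. Condition (i) says
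just that this is the circle action generated by $V$. Thus a counterexample
would have a circle action at infinity which is not conjugate to the standard
one by any diffeomorphism isotopic to the identity. Such actions exist, and
Theorem~\ref{exotic} shows that the unconditional statement is \emph{false}
under the hypothesis $R_{g'}\ge0$.
\end{rem}

\begin{rem}
Irreducibility is needed in case (i). A simply-connected compact Calabi--Yau
threefold $X$ also carries a metric of positive scalar curvature~\cite{GL}.
Its product with $g$ is a metric on $W\times X$ which satisfies (i) and is
not Ricci-flat.
\end{rem}

\section{Dirac eigenvalues on a compact manifold}\label{two}

Let $(Y,h)$ be a closed spin manifold with complex spinor bundle $S$,
Clifford multiplication $c$ and Dirac operator $A$. Our Laplacians are
non-negative. Define $\lambda(h)>0$ by requiring that $\lambda(h)^2$ be the
least positive eigenvalue of the Hodge Laplacian on forms of all degrees. Let
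$\sigma(h)$ be the lowest eigenvalue of $2\Delta+R_h$ on functions.

\begin{prop}\label{gap}
Every eigenvalue $\mu$ of $A$ satisfies
$\sigma(h)\le 8\mu^2-4\lambda(h)|\mu|$.
\end{prop}

\begin{proof}
Regard $S$ as a real Euclidean bundle and put $E=S\otimes_\RE S$. Let $A_E$
be the twisted Dirac operator, with Clifford multiplication on the first
factor. All irreducible complex Clifford modules and their duals are
isomorphic as representations of the spin group. Hence $E\otimes\CX$ is a sum
of bundles $S'\otimes S'^*$, with $S'$ a bundle of irreducible Clifford
modules. Each of these is a summand of the complexified Clifford bundle,
whose Dirac operator is $d+d^*$ \cite[\S II.5]{LM}. So the non-zero
eigenvalues of $A_E$ have modulus at least $\lambda=\lambda(h)$, and
\begin{equation}\label{hodge}
\lambda\,|\langle A_E\Phi,\Phi\rangle_{L^2}|\le\|A_E\Phi\|_{L^2}^2
\qquad\text{for all }\Phi.
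\end{equation}

Let $A\psi=\mu\psi$ with $\psi\ne0$, and put $\Phi=\psi\otimes\psi$ and
$w=|\psi|^2$. In an orthonormal frame $e_i$,
$$
A_E\Phi=\mu\,\psi\otimes\psi+\sum_i c(e_i)\psi\otimes\n_{e_i}\psi.
$$
The vectors $\psi,c(e_1)\psi,c(e_2)\psi,\ldots$ have equal length and are
orthogonal for the real inner product. Therefore
$\langle A_E\Phi,\Phi\rangle=\mu w^2$ and
$|A_E\Phi|^2=\mu^2w^2+w|\n\psi|^2$ at each point. Pairing the Lichnerowicz
formula $\mu^2\psi=\n^*\n\psi+\frac14R_h\psi$ with $w\psi$ gives
$$
\int w|\n\psi|^2=\mu^2\int w^2-\frac14\int(2|dw|^2+R_hw^2)
\le\Bigl(\mu^2-\frac{\sigma(h)}4\Bigr)\int w^2.
$$
Substituting into~\eqref{hodge}, we obtain
$\lambda|\mu|\le2\mu^2-\sigma(h)/4$.
\end{proof}

We identify the spinor bundles of different metrics as in~\cite{BG}. The
eigenvalues of $A$ and of $d+d^*$ then depend continuously on $h$ in the
$C^1$ topology. Since the Betti numbers do not depend on $h$, the function
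$\lambda(h)$ is continuous too.

\begin{cor}\label{locconst}
If $R_h\ge0$, then every non-zero eigenvalue of $A$ has modulus at least
$\lambda(h)/2$. Consequently $\dim\Ker A$ is locally constant, in the $C^1$
topology, on the space of metrics of non-negative scalar curvature.\qed
\end{cor}

When $R_h\ge0$, harmonic spinors are parallel. For smooth families, the
second assertion therefore recovers a consequence of the stability theorem of
Dai, Wang and Wei~\cite{DWW} and the rigidity theorem of Ammann, Kr\"oncke,
Weiss and Witt~\cite{AKWW}. Below we need the quantitative statement of
Proposition~\ref{gap}.

\section{Parallel spinors on asymptotically cylindrical
manifolds}\label{three}

Let $(M,g)$ be an asymptotically cylindrical spin manifold, with spinor
bundle $S$, Dirac operator $\Dir$ and space of parallel spinors $\Par(g)$.
Put $\Sigma_t=\{t\}\times Y$ and let $M_t$ be the compact region which it
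bounds. Let $h_t$ be the induced metric, $\nu$ the outward unit normal,
$\II=\n\nu$ the second fundamental form and $H=\tr\II$.

With $c(X)=\nu\cdot X\cdot$, the bundle $S|_{\Sigma_t}$ consists of one or
two copies of the spinor bundle of $h_t$. Its intrinsic Dirac operator $A_t$
anticommutes with $\nu$, and
\begin{equation}\label{tang}
\Dir=\nu\cdot(\n_\nu-A_t+\tfrac12H).
\end{equation}
If $\Dir\psi=0$ on $M_t$, then the Lichnerowicz formula gives
\begin{equation}\label{lich}
\int_{M_t}|\n\psi|^2+\tfrac14R_g|\psi|^2
=\int_{\Sigma_t}\langle A_t\psi,\psi\rangle-\tfrac12H|\psi|^2.
\end{equation}
Write $A_\infty$ for the corresponding operator for the product metric
$dt^2+g_Y$, and put $k=\dim\Ker A_\infty$.

\begin{thm}\label{half}
If $R_g\ge0$, then $\dim\Par(g)=k/2$. If moreover $k>0$, then $g$ is
Ricci-flat and, in suitable coordinates on the end, exponentially
asymptotically cylindrical with limit isometric to $g_Y$.
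\end{thm}

For metrics already known to converge exponentially, the dimension count is
not new: it follows from the theory of bounded harmonic spinors, see
\cite[\S2.1]{HHN}. For Ricci-flat metrics, exponential convergence was proved
by Yan and Zhu~\cite{YZ}. The point of Theorem~\ref{half} is that neither a
rate nor the Ricci-flat equation is assumed. As in~\cite{YZ}, and earlier in
scalar curvature rigidity~\cite{ACG}, we use a foliation by hypersurfaces of
constant mean curvature.

\begin{lem}\label{cmc}
Suppose that $R_g\ge0$ and $k>0$. After a change of coordinates on the end
which preserves $g_Y$, the following holds for large $t$. Each $\Sigma_t$ has
constant mean curvature $H(t)\ge0$, and
\begin{equation}\label{mono}
\mu(t)+\int_{\Sigma_t}|\II|^2\le-CH'(t).
\end{equation}
Here $C$ is a constant and $\mu(t)$ is the largest modulus among the $k$
eigenvalues of $A_t$ which tend to zero.
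\end{lem}

\begin{proof}
For a small function $u\in C^{j+2,\alpha}(Y)$ of mean zero, let
$F(s,u)\in C^{j,\alpha}(Y)$ be the mean curvature of the graph $t=s+u$, minus
its mean value. As $s\to\infty$, the map $F$ converges with all derivatives
to the corresponding map for the product metric. The latter vanishes at
$u=0$, with linearization $\Delta_{g_Y}$, which is invertible on functions of
mean zero. The implicit function theorem, applied for each $j$, gives unique
small solutions $u_s$ of $F(s,u_s)=0$. They tend to zero with all derivatives
in $s$ and $y$. We take $(s,y)\mapsto(s+u_s(y),y)$ as new coordinates and
rename $s$ as $t$. Then $H$ depends only on $t$, and the lapse $f=|dt|^{-1}$
tends to~$1$.

The variation formula for the mean curvature is
\begin{equation}\label{var}
H'=\Delta f-(|\II|^2+\Ric(\nu,\nu))f,
\end{equation}
where $\Delta=\Delta_{h_t}$. By the Gauss equation it can be rewritten as
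$$
(2\Delta+R_{h_t})f=2H'+(R_g+H^2+|\II|^2)f.
$$
Pair this with the positive, $L^2$-normalized first eigenfunction $w_t$ of
$2\Delta+R_{h_t}$:
$$
-2H'\int_{\Sigma_t}w_t=\int_{\Sigma_t}
\bigl(-\sigma(h_t)+R_g+H^2+|\II|^2\bigr)fw_t.
$$
Since $h_t\to g_Y$ smoothly, $w_t$ lies between two fixed positive constants.
Also $\mu(t)\to0$ and $\lambda(h_t)\to\lambda(g_Y)$, so
Proposition~\ref{gap} gives $\sigma(h_t)\le-\lambda(g_Y)\mu(t)$ for large
$t$. This proves~\eqref{mono}. In particular $H'\le0$, and as $H\to0$ we have
$H\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{half}]
If $\psi$ is parallel, then $A_t\psi=\frac12H\psi$ and
$A_t(\nu\psi)=-\frac12H\nu\psi$ by~\eqref{tang}. The spaces $\Par(g)$ and
$\nu\Par(g)$ are orthogonal in $L^2(\Sigma_t)$, by Green's formula for
$\Dir$. Since $H\to0$, the min-max principle shows that $A_t$ has at least
$2\dim\Par(g)$ eigenvalues tending to zero. Hence $\dim\Par(g)\le k/2$. From
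now on assume that $k>0$ and use the coordinates of Lemma~\ref{cmc}.

Fix $a>0$ so that $A_\infty$ has no non-zero eigenvalue in $[-2a,2a]$. Let
$\mathcal B(\pm a)$ be the boundary condition on $M_t$ requiring
$\psi|_{\Sigma_t}$ to lie in the span of the eigenspaces of $A_t$ with
eigenvalue less than $\pm a$. These are elliptic conditions of
Atiyah--Patodi--Singer type, and for large $t$ their indices differ by $k$
\cite[\S\S7--8]{BB}. They are adjoint to each other, because $\nu$
anticommutes with $A_t$. So $\mathcal B(a)$ has index $k/2$, and the space
$K_t$ of harmonic spinors on $M_t$ satisfying $\mathcal B(a)$ has dimension
at least $k/2$. Since $R_g\ge0$ and $H\ge0$, formula~\eqref{lich} gives
$$
\|\n\psi\|^2_{L^2(M_t)}\le\mu(t)\|\psi\|^2_{L^2(\Sigma_t)}
\qquad\text{for }\psi\in K_t.
$$
Fix a large $t_0$. Integrating $|d|\psi||\le|\n\psi|$ along the lines
$y=\text{const}$, we find
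$$
\|\psi\|^2_{L^2(\Sigma_t)}\le
C\|\psi\|^2_{L^2(\Sigma_{t_0})}+Ct\|\n\psi\|^2_{L^2(M_t)}.
$$
The function $-H'$ is non-negative and integrable, so by~\eqref{mono} there
are $t_j\to\infty$ with $t_j\mu(t_j)\to0$. The last two inequalities then
yield numbers $\e_j\to0$ such that
$$
\|\n\psi\|_{L^2(M_{t_j})}\le\e_j\|\psi\|_{L^2(\Sigma_{t_0})}
\qquad\text{for }\psi\in K_{t_j}.
$$
In particular, restriction to $\Sigma_{t_0}$ is injective on $K_{t_j}$.
Choose $k/2$ elements of $K_{t_j}$ which are orthonormal in
$L^2(\Sigma_{t_0})$. By the Poincar\'e inequality they are bounded in $L^2_1$
on each compact set. A subsequence converges weakly there, and strongly in
$L^2(\Sigma_{t_0})$. The limits are $k/2$ independent parallel spinors. Thus
$\dim\Par(g)=k/2$, and $g$ is Ricci-flat.

It remains to prove exponential convergence. A parallel spinor exhibits
$H(t)/2$ as one of the small eigenvalues of $A_t$. Hence
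$H\le2\mu\le-2CH'$, and $H$ decays exponentially. By~\eqref{mono}, so does
the integral of $|\II|^2$ over $[t,t+1]\times Y$. All derivatives of $\II$
are bounded, so by interpolation $\II$ decays with all derivatives at a fixed
exponential rate. Equation~\eqref{var} now reads $\Delta f=H'+|\II|^2f$.
Integrating it over $\Sigma_t$ shows that $H'$ decays exponentially. Elliptic
estimates and interpolation then give exponential decay, with all
derivatives, of $f-\bar f$, where $\bar f(t)$ is the mean value of $f$
on~$\Sigma_t$.

Put $\tau=\int\bar f\,dt$, and identify the leaves with each other by flowing
along their normals. Then $g=\hat f^2d\tau^2+\hat h_\tau$, where
$\hat f=f/\bar f$. Both $\hat f-1$ and $\p_\tau\hat h_\tau=2\hat f\,\II$
decay exponentially with all covariant derivatives. Integrating in $\tau$, we
see that $\hat h_\tau$ converges exponentially in $C^\infty$. Its limit is
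isometric to $g_Y$, because $\hat h_\tau$ is isometric to $h_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{clopen}]
A metric has holonomy contained in $SU(n)$ precisely when it has a parallel
pure spinor for some spin structure \cite[\S IV.9]{LM}, and $M$ has finitely
many spin structures. Fix one, fix a point $x\in M$, and regard $\Par(g)$ as
the subspace of $S_x$ fixed by the holonomy.

Let $g_j\to g$. By Corollary~\ref{locconst} and Theorem~\ref{half},
$\dim\Par(g_j)=\dim\Par(g)$ for large $j$. Parallel transport around each
loop converges, so every subsequential limit of the subspaces $\Par(g_j)$
lies in $\Par(g)$. Therefore $\Par(g_j)\to\Par(g)$. The pure spinors of unit
length form a compact set, and closedness follows.

For openness, let $\psi\in\Par(g)$ be the pure spinor defined by the
$SU(n)$-structure, and choose $\psi_j\in\Par(g_j)$ converging to $\psi$. By
the slice theorem for the action of $\mathrm{Spin}(2n)$ on $S_x$, there are
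group elements $a_j\to1$ such that the stabilizer of $\psi_j$ is contained in
that of $a_j\psi$. So the pure spinor $a_j\psi$ is parallel for $g_j$, and it
defines the required complex structure $J_j$.
\end{proof}

\section{Two invariants of the circle action}\label{four}

In this section $M$ is a spin manifold of even dimension with a cylindrical
end. For a metric $h$ on $Y$, let $A^+_h$ be the part of $A_\infty$ acting on
the positive spinors $S^+|_Y$. It is the Dirac operator of $(Y,h)$, and
$k=2\dim\Ker A_h^+$.

We recall some facts from~\cite{LMc}. Let $g$ be asymptotically cylindrical
with limit $h$, and suppose that $a\in\RE$ is not an eigenvalue of $A_h^+$.
Then
$$
\Dir^+:e^{at}L^2_1(S^+)\to e^{at}L^2(S^-)
$$
is Fredholm, and its cokernel is the kernel of $\Dir^-$ on $e^{-at}L^2_1$.
When $a$ increases past an eigenvalue of $A_h^+$, the index increases by the
multiplicity. Two metrics with the same limit are joined by a linear path, so
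the index depends only on $h$ and $a$; we denote it by $\ind(h,a)$. It is
locally constant in $h$ as long as $a$ is not an eigenvalue. Put
$$
I(h)=\ind(h,\e)+\ind(h,-\e),
$$
where $\e>0$ is smaller than the modulus of every non-zero eigenvalue
of~$A_h^+$.

\begin{lem}\label{count}
If $h$ is the limit of an asymptotically cylindrical metric with $R\ge0$,
then $I(h)=p^+-p^-$, where $p^\pm$ is the dimension of the space of parallel
sections of~$S^\pm$.
\end{lem}

\begin{proof}
A harmonic spinor in $e^{-\e t}L^2_1$ is parallel by the Lichnerowicz
formula, and hence is zero. So $\ind(h,\e)=q^+$ and $\ind(h,-\e)=-q^-$, where
$q^\pm\ge p^\pm$ is the dimension of the kernel of $\Dir^\pm$ on
$e^{\e t}L^2_1$. The change of index formula and Theorem~\ref{half} give
$q^++q^-=k/2=p^++p^-$. Hence $q^\pm=p^\pm$.
\end{proof}

Now let $V$ be a nowhere vanishing vector field on $Y$ whose flow is
periodic, with period $T$. Let $\mathcal G_V$ be the set of metrics on $Y$
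for which $V$ is parallel. For $h\in\mathcal G_V$, the operator
$\gamma=i\,c(V)/|V|$ is a parallel self-adjoint involution of $S^+|_Y$, and
\begin{equation}\label{anti}
A_h^+\gamma+\gamma A_h^+=-\frac{2i}{|V|}\n_V.
\end{equation}

\begin{prop}\label{invariants}
For $h\in\mathcal G_V$, the involution $\gamma$ preserves $\Ker A_h^+$. Let
$\kappa(h)$ be its trace on this space. Then $I$ and $\kappa$ are constant on
$\mathcal G_V$.
\end{prop}

\begin{proof}
The elements of $\mathcal G_V$ are exactly the metrics $\ell^2\alpha^2+q$,
where $\ell>0$ is a constant, $\alpha$ is a closed $1$-form with
$\alpha(V)=1$, and $q$ is a $V$-invariant metric on $TY/\RE V$. The triples
$(\ell,\alpha,q)$ form a convex set. So any two elements of $\mathcal G_V$
are joined by a smooth path in $\mathcal G_V$, and it suffices to prove local
constancy.

Since $V$ is parallel, $\n_V$ generates the lift of the flow to spinors. This
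lift commutes with $A_h^+$ and is the identity at time $2T$. Thus each
eigenspace of $A_h^+$ has a basis of spinors satisfying $A_h^+\psi=\mu\psi$
and $\n_V\psi=i\xi\psi$, with $\xi\in(\pi/T)\ZE$. Applying~\eqref{anti} to
$\psi$ and pairing with $\psi$ gives $|\xi|\le|V||\mu|$. If
$|\mu|<\pi/(T|V|)$, it follows that $\xi=0$, so that $\gamma$ interchanges
the eigenspaces for $\mu$ and $-\mu$.

Choose $0<a<\pi/(T|V|)$ such that $\pm a$ are not eigenvalues, and let $E_a$
be the sum of the eigenspaces with $|\mu|<a$. By the symmetry just found,
$$
I(h)=\ind(h,a)+\ind(h,-a),\qquad\kappa(h)=\tr(\gamma|_{E_a}).
$$
The same $a$ serves for nearby metrics in $\mathcal G_V$, and the right-hand
sides are integers depending continuously on~$h$.
\end{proof}

\begin{cor}\label{itoiii}
In Theorem~\ref{main}, condition (i) implies condition (iii).
\end{cor}

\begin{proof}
For the metric $g$ we have $S^+=\Lambda^{0,\mathrm{even}}$ and
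$S^-=\Lambda^{0,\mathrm{odd}}$. The parallel spinors are spanned by $1$ and
the conjugate of the holomorphic volume form. If $n$ is even, then
$I(g_Y)=2$ by Lemma~\ref{count}.

If $n$ is odd, then $\Ker A^+_{g_Y}$, which has dimension $2$ by
Theorem~\ref{half}, is spanned by $1$ and $\overline\Omega_D$. Locally the
spinor bundle of the cylinder is
$\Lambda^{0,*}(\RE\times S^1)\otimes\Lambda^{0,*}(D)$, and
$c(V)=\p_t\cdot J\p_t\cdot$ acts on the first factor only. So $\gamma$ acts
on $1$ and $\overline\Omega_D$ by the same sign, and $\kappa(g_Y)=\pm2$.

If $g'_Y$ had no non-zero harmonic spinor, then $\kappa(g'_Y)=0$, and also
$I(g'_Y)=0$ by Theorem~\ref{half} and Lemma~\ref{count}. For either parity of
$n$ this contradicts Proposition~\ref{invariants}.
\end{proof}

\section{The holonomy group}\label{five}

To pass from a parallel spinor to holonomy $SU(n)$ we must exclude Riemannian
products, for example those with a $\mathrm{Spin}(7)$ factor. We do this
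using cohomology. The next lemma rests on the argument of Blanchard and
Meier~\cite{meier} about derivations of Lefschetz algebras; see
also~\cite{voisin} for Hodge structures on tensor products.

\begin{lem}\label{indec}
Let $D$ and $\iota$ be as in Theorem~\ref{hhn}, and put $Q=H^*(D;\RE)^\iota$.
If $Q=B_1\otimes B_2$ as graded algebras, then $B_1=\RE$ or $B_2=\RE$.
\end{lem}

\begin{proof}
Put $d=n-1$. The algebra $Q$ has a Hodge decomposition, and it satisfies
Poincar\'e duality and the hard Lefschetz theorem for the K\"ahler class
$\omega$. Since $Q^1=0$, we can write $\omega=\omega_1+\omega_2$ with
$\omega_i\in B_i^2$. As $\omega^d\ne0$, the top degree of $B_i$ is an even
number $2d_i$, with $d_1+d_2=d$ and $\omega_i^{d_i}\ne0$.

Each $B_i$ inherits Poincar\'e duality. If $x\in B_i^r$, $r\le d_i$, and
$\omega_i^{d_i-r}x=0$, then the binomial expansion gives $\omega^{d-r}x=0$,
whence $x=0$. So $B_i$ also satisfies the hard Lefschetz theorem.

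We claim that every graded derivation $\vartheta$ of $B_i\otimes\CX$ of
degree at most $-2$ is zero. Indeed, $\vartheta\omega_i$ is a scalar, and it
vanishes because
$0=\vartheta(\omega_i^{d_i+1})=(d_i+1)(\vartheta\omega_i)\omega_i^{d_i}$. If
$x\in B_i^r$ is primitive, then $\omega_i^{d_i-r+1}x=0$, and so
$\omega_i^{d_i-r+1}\vartheta x=0$. As $\vartheta x$ has degree at most $r-2$,
hard Lefschetz gives $\vartheta x=0$. The claim follows from the Lefschetz
decomposition.

Let $\delta$ be the derivation of $Q\otimes\CX$ which multiplies $Q^{p,q}$ by
$p-q$. For $x\in B_2$ write $\delta x=\sum b_j\otimes\vartheta_jx$, where
$(b_j)$ is a homogeneous basis of $B_1$. Then $\vartheta_j$ is a graded
derivation of degree $-\deg b_j$, so it vanishes unless $\deg b_j=0$. Thus
$\delta$ preserves $B_2\otimes\CX$, and likewise $B_1\otimes\CX$. Both
factors are therefore Hodge substructures, and
$$
Q^{d,0}=\bigoplus_pB_1^{p,0}\otimes B_2^{d-p,0}.
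$$
By Theorem~\ref{hhn}(a), only $p=0$ and $p=d$ can contribute. Hence the
complexification of one factor contains $\Omega_D$. It then contains
$\Omega_D\wedge\overline\Omega_D\ne0$, of degree $2d$, and the other factor
is~$\RE$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{half}, condition (iii) holds for any asymptotically
cylindrical metric with holonomy $SU(n)$, in particular for $g$. So (ii)
implies (iii) by Corollary~\ref{locconst}, and (i) implies (iii) by
Corollary~\ref{itoiii}. Assume (iii). By Theorem~\ref{half}, $g'$ has a
non-zero parallel spinor, is Ricci-flat, and is exponentially asymptotically
cylindrical in suitable coordinates.

Consider the de Rham decomposition of $(W,g')$. The volume growth of $W$ is
linear, and every non-compact complete Ricci-flat manifold has at least
linear volume growth. So $W=M_0\times X$, where $X$ is compact and
simply-connected and $M_0$ is irreducible or a line. It is not a line,
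because $W$ has one end.

The algebra $H^*(Y;\RE)$ is the direct limit of $H^*(W\smallsetminus K;\RE)$
over compact sets $K$. Taking $K=K_0\times X$, we see that
$H^*(Y;\RE)=E\otimes H^*(X;\RE)$ for some graded algebra $E$. On the other
hand, $H^*(Y;\RE)=\Lambda[d\theta]\otimes Q$. Divide by the ideal generated
by $H^1(Y;\RE)=E^1$. This exhibits $H^*(X;\RE)$ as a tensor factor of $Q$, so
by Lemma~\ref{indec} either $X$ is a point or $\dim X=2n-2$. In the second
case $M_0$ is a Ricci-flat surface, hence flat, which is impossible. Thus
$g'$ is irreducible.

By Wang's classification~\cite{wang}, the holonomy of $g'$ is $SU(n)$,
$Sp(n/2)$ or, if $n=4$, $\mathrm{Spin}(7)$. In the last case
$\dim\Ker A^+_{g'_Y}=\dim\Par(g')=1$. But $g'_Y$ is Ricci-flat and
$b^1(Y)=1$, so it has a unit parallel vector field $V'$. In dimension $8$ the
bundle $S^+$ is real, and $c(V')$ is a complex structure on the real parallel
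sections of $S^+|_Y$. So $\dim\Ker A^+_{g'_Y}$ is even, a contradiction.
Hence the holonomy is contained in $SU(n)$, and Theorem~\ref{hhn} applied to
$g'$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{split}]
Condition (i) holds. In the description of $g'_Y$ given by
Theorem~\ref{hhn}(a), the integer $m$ is the number of points in which a
generic orbit of the parallel vector field meets a leaf of the orthogonal
foliation. For a product metric this number is $1$, so the last part of
Theorem~\ref{hhn}(b) applies.
\end{proof}

\section{Examples}\label{examples}

\subsection{Rational elliptic surfaces}

Let $W$ be the complement of a smooth fibre in a rational elliptic surface.
It has an asymptotically cylindrical metric $g$ with holonomy $SU(2)$ and
cross-section $T^3$ \cite[\S6.1]{kovalev}. Here no condition at infinity is
needed: \emph{every asymptotically cylindrical metric $g'$ on $W$ with
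$R_{g'}\ge0$ is hyper-K\"ahler}.

Indeed, the limit of $g'$ has non-negative scalar curvature on $T^3$, so it
is flat \cite[\S IV.5]{LM}. By Bieberbach's theorem it is the pull-back of a
translation-invariant metric by a diffeomorphism homotopic, and hence
isotopic~\cite{wald}, to the identity. It can therefore be joined to $g_Y$
through flat metrics. By Corollary~\ref{locconst} and Theorem~\ref{half},
$g'$ has a non-zero parallel spinor, so its holonomy lies in $SU(2)$. For
Ricci-flat $g'$ this can also be seen from the equality case of the
non-compact Hitchin--Thorpe inequality, cf.~\cite{DW}.

\subsection{Threefolds with a K3 divisor}

Let $(W,g)$ be as in Theorem~\ref{main}, with $n=3$ and $Y=S^1\times D$,
where $D$ is a K3 surface. This includes the manifolds obtained from blow-ups
of Fano threefolds in \cite[\S6.2]{kovalev}. Corollary~\ref{split} applies to
all of them.

Now let $g'$ be an arbitrary asymptotically cylindrical Ricci-flat metric on
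$W$. By the Cheeger--Gromoll theorem, $(Y,g'_Y)$ is the mapping torus of an
isometry of a Ricci-flat homotopy K3 surface. This surface is
hyper-K\"ahler~\cite{hitchin}. The isometry acts trivially on its cohomology,
so it is a holomorphic automorphism and is the identity. Thus $g'_Y$ is a
product metric. By Theorem~\ref{main}, \emph{$g'$ has holonomy $SU(3)$ if and
only if the spin structure of $W$ is periodic along the circle factor of
$g'_Y$}. We do not know whether the antiperiodic case occurs for a Ricci-flat
metric. It does occur for non-negative scalar curvature.

\begin{thm}\label{exotic}
There are a diffeomorphism $\phi$ of $Y=S^1\times D$ and a metric $g'$ on $W$
such that $g'=dt^2+\phi^*g_Y$ on the end, and $R_{g'}>0$ on the interior of
the compact piece. In particular, $g'$ is asymptotically cylindrical with
$R_{g'}\ge0$ and has the same asymptotic cylinder as $g$ up to isometry, but
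it is not Ricci-flat.
\end{thm}

Let $Y_0$ denote $Y$ with the periodic spin structure, which is the one
induced from $W$. Let $Y_1$ denote $Y$ with the antiperiodic one, so that
$Y_1=\p(B^2\times D)$, where $B^2$ is the disc.

\begin{lem}\label{swap}
There is a spin diffeomorphism $\phi:Y_0\to Y_1$.
\end{lem}

\begin{proof}
We use the method of modified surgery~\cite{kreck}. Let $K=K(H_2(D),2)$. The
natural map $Y\to S^1\times K$ is an isomorphism on $\pi_1$ and $\pi_2$. We
have
$$
\Omega_5^{\rm spin}(S^1\times K)
=\Omega_5^{\rm spin}(K)\oplus\Omega_4^{\rm spin}(K),
$$
and both $Y_0$ and $Y_1$ have second component $[D\to K]$. The first summand
is zero. Indeed, the only term of total degree $5$ in the Atiyah--Hirzebruch
spectral sequence is $H_4(K;\ZE_2)$. The differentials $d_2$ entering and
leaving it are dual to $Sq^2$ \cite{teichner}, and the sequence
$H^2\to H^4\to H^6$ given by $Sq^2$ is exact in the polynomial ring
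$H^*(K;\ZE_2)$.

So there is a spin bordism $Z$ from $Y_0$ to $Y_1$ over $S^1\times K$. By
surgery below the middle dimension, we may assume that the inclusions
$Y_i\to Z$ are isomorphisms on $\pi_1=\ZE$ and on $\pi_2$. By duality, the
homology of the universal cover $(\tilde Z,\tilde Y_i)$ is concentrated in
degree $3$, where it is a stably free $\ZE[\ZE]$-module
\cite[Lemma~2.3]{wall}. As $\tilde Y_i\simeq D$ has $H_3=0$, this module
equals $N=H_3(\tilde Z)$ for both values of $i$. Hence the skew-Hermitian
intersection form on $N$ is unimodular.

After taking connected sums of $Z$ with copies of $S^3\times S^3$, we may
assume that $N$ is free. Every element $x$ of $\ZE[\ZE]$ with $\bar x=-x$ has
the form $b-\bar b$, so the intersection form admits a quadratic refinement.
Now $L_6(\ZE[\ZE])\cong L_6(\ZE)=\ZE_2$ \cite[\S13A]{wall}, and the generator
has the standard symplectic form as its underlying form. So, after further
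connected sums, $N$ has a symplectic basis.

By the Hurewicz theorem, the basis elements are represented by immersed
$3$-spheres. Their self-intersection invariants can only be non-zero at the
identity element of $\pi_1$, and this can be corrected by adding a kink.
Their normal bundles are trivial, since $\pi_2(SO(3))=0$. By the Whitney
trick they can be taken to be disjoint pairs of embedded spheres, the two
spheres in each pair meeting transversely in one point. Thus
$Z=Z'\mathbin{\#}r(S^3\times S^3)$, where the summands $S^3\times S^3$ carry
all of $N$. Then $Z'$ is a spin $h$-cobordism from $Y_0$ to $Y_1$. It is a
product by the $s$-cobordism theorem, because $\mathrm{Wh}(\ZE)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exotic}]
Give $\RE^2$ a rotationally symmetric metric which has positive curvature on
the interior of $B^2$ and is a cylinder, with circle the $S^1$ factor of
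$g_Y$, outside it. Its product with the Ricci-flat metric on $D$ has $R>0$ on
the interior of $B^2\times D$ and equals $dt^2+g_Y$ elsewhere.

Use $\phi$ to identify $\p W_{\mathrm{cpt}}$ with $\p(B^2\times D)$ as spin
manifolds. Since $\Omega_6^{\rm spin}=0$, there is a spin bordism relative to
the boundary from $B^2\times D$ to $W_{\mathrm{cpt}}$. As in the proof of
\cite[Theorem~B]{GL}, we make this bordism $2$-connected by surgery in its
interior. Because $W_{\mathrm{cpt}}$ is simply-connected, the bordism is then
built on $W_{\mathrm{cpt}}$ from handles of index at least $3$. Dually,
$W_{\mathrm{cpt}}$ is obtained from $B^2\times D$ by interior surgeries of
codimension at least $3$. The Gromov--Lawson construction~\cite{GL} preserves
positive scalar curvature under such surgeries, and changes the metric only
near the surgery spheres. This gives the required metric.
\end{proof}

\end{document}
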